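\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb, enumerate, tikz, hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\bfc}{\mathbb{C}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\ov}[1]{\overline{#1}}
\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\d{\delta}
\def\D{\Delta}
\def\e{\varepsilon}

\begin{document}

\title[Mirror images and unbraided wiring diagrams]{Mirror images and unbraided wiring diagrams for fillings of lens spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bhupal and Ozbagci showed that their planar Lefschetz fibrations on the Stein fillings of a lens space, with its canonical contact structure, arise from explicit unbraided wiring diagrams by the method of Plamenevskaya and Starkston. We give a short proof of this theorem. We show that a sequence of curves on a disk with holes comes from an unbraided wiring diagram exactly when each curve is taken to its mirror image by the product of the Dehn twists along the preceding ones. For the fillings of lens spaces, this condition follows from one lantern relation for each interior blowup. The argument also shows that the two monodromy factorizations in question are Hurwitz equivalent.
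\end{abstract}

\maketitle

\section{Introduction}

Plamenevskaya and Starkston \cite{ps} described the Stein fillings of the link of a rational surface singularity with reduced fundamental cycle in terms of arrangements of symplectic disks in $\bfc^2$, in analogy with the picture deformations of de Jong and van Straten \cite{djvs}. Such an arrangement is recorded by a braided wiring diagram, from which one reads off the vanishing cycles of a planar Lefschetz fibration on the filling. Their procedure for going back from vanishing cycles to a diagram inserts braids between the marked points.

For cyclic quotient singularities no braids are needed. Here the link is a lens space $L(p,q)$, and the minimal symplectic fillings of its canonical contact structure $\xi_{can}$ are, up to diffeomorphism, the manifolds $W_{p,q}(\bn)$ of Lisca \cite{l}. Bhupal and Ozbagci constructed a planar Lefschetz fibration on each of them in \cite{bo1}, and proved in \cite[Theorem 1]{bo2} that it comes from an explicit \emph{unbraided} diagram. The purpose of this paper is to give a simpler proof of their theorem, in the following form.

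\begin{Thm}\label{thm: main}
Let $f\colon W_{p,q}(\bn)\to D^2$ be the planar Lefschetz fibration of \cite{bo1}. The algorithm of Section~\ref{sec: alg} draws an unbraided wiring diagram whose Lefschetz fibration $f'$, in the sense of Plamenevskaya and Starkston, is equivalent to $f$. More precisely:
\begin{enumerate}[\rm(a)]
\item the vanishing cycles of $f'$ are the mirror images of those of $f$, in reverse order;
\item the monodromy factorizations of $f$ and $f'$ are Hurwitz equivalent.
\end{enumerate}
\end{Thm}

Part (a) is the equivalence established in \cite{bo2}, and the diagram is the same as the one drawn there. Part (b) comes at no extra cost, and shows that $f$ and $f'$ are isomorphic with the orientations of the base and the fibre preserved. The applications in \cite{bo2}, among them a new derivation of the correspondence of N\'emethi and Popescu-Pampu \cite{npp} between Stein fillings and Milnor fibres, follow from the theorem as before and are not repeated here.

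The proof in \cite{bo2} first shows, by a parity argument, that the diagram can be drawn. It then follows curves and auxiliary arcs through the successive half-twists, controlling their shapes by a double induction with many cases. We replace all of this by a criterion in which half-twists do not appear. Let $D_k$ be a disk with $k$ holes centred on the real axis, let $\ov a$ be the mirror image of a curve $a\subset D_k$ in this axis, and let $D(a)$ be the right-handed Dehn twist along $a$.

\begin{Thm}\label{thm: crit}
Let $a_1,\dots,a_N$ be simple closed curves in $D_k$, each enclosing at least one hole. There is an unbraided wiring diagram whose marked points, from right to left, have vanishing cycles $\ov a_1,\dots,\ov a_N$ if and only if
\begin{equation}\label{eq: star}
D(a_1)\cdots D(a_{t-1})(a_t)=\ov a_t \quad\text{for } 1\le t\le N. \tag{$*$}
\end{equation}
In that case the monodromy factorization of the diagram is Hurwitz equivalent to $D(a_1)\cdots D(a_N)$.
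\end{Thm}

For the vanishing cycles of $f$, the products in \eqref{eq: star} are products of twists along disjoint curves, so the condition is easy to check.

The idea behind Theorem~\ref{thm: crit} comes from real Lefschetz fibrations. There the real structures on the two sides of a real critical value differ by a Dehn twist along an invariant vanishing cycle, and Salepci \cite{s} encodes a fibration with real critical values by the resulting chain of real structures and invariant curves. Our criterion is an elementary planar version of this description. The effect of complex conjugation on braid monodromy has been studied by Cohen and Suciu \cite{cs} and by Libgober \cite{lib}, and Hironaka \cite{h} passes in the direction opposite to ours, from real line arrangements to relations of lantern type. The lantern relation that we use, and in essence formula \eqref{eq: multi} below, appear in the work on rational blowdowns in \cite[Section 4]{bo1}. We prove that formula directly. Apart from definitions, our proof uses only textbook facts about surfaces and Lefschetz fibrations.

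\section{Disks with holes, wiring diagrams, and vanishing cycles}\label{sec: wd}

Let $D_k\subset\bfc$ be the closed disk with diameter $[0,k+1]$, from which we remove the open disks $H_1,\dots,H_k$ of radius $1/4$ centred at $1,\dots,k$. A \emph{curve} is an unoriented simple closed curve in $D_k$ enclosing at least one hole. Equalities of curves and of diffeomorphisms are understood up to isotopy, and products are composed from right to left. Complex conjugation restricts to a reflection $c$ of $D_k$. We write $\ov a=c(a)$ for a curve $a$ and $\ov g=cgc$ for a diffeomorphism $g$.

\begin{Def}[Convex curves and half-twists]
Let $I=\{u,u+1,\dots,v\}$ be a nonempty interval in $\{1,\dots,k\}$. The \emph{convex curve} $\d_I$ is the circle with diameter $[u-\frac12,v+\frac12]$. The \emph{half-twist} $\D_I\colon D_k\to D_k$ rotates the inside of $\d_I$ counterclockwise by $\pi$, the angle of rotation falling to zero across a thin annulus about $\d_I$ as a function of the radius. We abbreviate $\e_j=\d_{\{j\}}$ and $\g_s=\d_{\{1,\dots,s\}}$.
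\end{Def}

The half-twist $\D_I$ reverses the order of the holes indexed by $I$, and directly from the definition we have
\begin{equation}\label{eq: basic}
\ov{\d_I}=\d_I,\qquad \ov{\D_I}=\D_I^{-1},\qquad \D_I^2=D(\d_I).
\end{equation}
Recall also that $D(g(a))=gD(a)g^{-1}$ for every orientation-preserving diffeomorphism $g$.

A factorization into right-handed Dehn twists determines a Lefschetz fibration over $D^2$. A \emph{Hurwitz move} replaces two adjacent factors $D(a)D(b)$ by $D(b')D(a)$, where $b'=D(a)(b)$. Factorizations related by such moves and their inverses are \emph{Hurwitz equivalent}, and they determine isomorphic fibrations \cite[Section 8.2]{gs}.

\subsection{The Lefschetz fibration of a wiring diagram}

An \emph{unbraided wiring diagram} consists of $k$ wires running across a vertical strip in the plane, with marked points $x_1,\dots,x_N$ numbered from right to left. Every intersection point is marked. At $x_t$ a block of adjacent wires meets and reverses its order; if the block is a single wire, $x_t$ is a free marked point. Counting positions from the top, this block occupies an interval $I_t\subset\{1,\dots,k\}$. The diagram is determined by $I_1,\dots,I_N$, and any sequence of nonempty intervals can occur. We label the wires $w_1,\dots,w_k$ by their positions at the right end.

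We use the method of \cite[Section 5.2]{ps} with the conventions of \cite[Section 2.1]{bo2}. The vertical disk of \cite{bo2} is our $D_k$ turned clockwise by $90^\circ$.

\begin{Def}[Vanishing cycles of a diagram]\label{def: cycle}
Put $P_0=\mathrm{id}$ and $P_t=\D_{I_1}\cdots\D_{I_t}$. The vanishing cycle of $x_t$ is
\[
V(x_t)=P_{t-1}(\d_{I_t}).
\]
The Lefschetz fibration of the diagram has fibre $D_k$ and monodromy factorization $D(V(x_N))\cdots D(V(x_1))$.
\end{Def}

Each $\D_{I_t}$ permutes the holes just as $x_t$ permutes the positions of the wires. Hence
\begin{equation}\label{eq: inc}
V(x_t) \text{ encloses } H_j \iff w_j \text{ passes through } x_t.
\end{equation}

\section{Lefschetz fibrations on the fillings of lens spaces}\label{sec: lens}

\subsection{Blowup sequences}

The \emph{exterior blowup} of a tuple $(n_1,\dots,n_r)$ is $(n_1,\dots,n_{r-1},n_r+1,1)$. Its \emph{interior blowup at the $i$th term}, for $1\le i\le r-1$, is
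\[
(n_1,\dots,n_{i-1},\,n_i+1,\,1,\,n_{i+1}+1,\,n_{i+2},\dots,n_r).
\]
In particular we count $(0)\to(1,1)$ as an exterior blowup.

Let $p>q\ge1$ be coprime and let $\frac{p}{p-q}=[b_1,\dots,b_k]$ be the Hirzebruch--Jung continued fraction, with all $b_s\ge2$. Lisca's fillings $W_{p,q}(\bn)$ of $(L(p,q),\xi_{can})$ are indexed by the tuples $\bn=(n_1,\dots,n_k)$ that are obtained from $(0)$ by blowups and satisfy $n_s\le b_s$ for all $s$; see \cite{l}. We fix such a tuple and a blowup sequence $(0)\to\cdots\to\bn$.

\subsection{The vanishing cycles}\label{sec: stab}

We recall the construction of \cite[Section 2]{bo1}, which is also reviewed in \cite[Section 3.2]{bo2}. To the $r$-tuple in the blowup sequence it assigns curves $\a_1,\dots,\a_{r-1}$ in $D_r$, beginning with no curves in $D_1$. At each blowup, $D_r$ is embedded in $D_{r+1}$, the old curves keep their names, and a curve $\a_r$ is added.

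\begin{itemize}
\item For an exterior blowup, $D_r$ becomes the part of $D_{r+1}$ inside $\g_r$, and $\a_r=\e_{r+1}$.
\item For an interior blowup at the $i$th term, the hole $H_{i+1}$ is split in two. That is, $D_r$ becomes the part of $D_{r+1}$ outside $\b=\d_{\{i+1,i+2\}}$. The new curve encloses $H_1,\dots,H_i,H_{i+2}$ and passes above $H_{i+1}$, so that
\begin{equation}\label{eq: alpha}
\a_r=\D_{\{i+1,i+2\}}^{-1}(\g_{i+1}).
\end{equation}
\end{itemize}
Both embeddings preserve the orientation and the order of the holes, and commute with $c$.

\begin{Def}[The fibration on $W_{p,q}(\bn)$]\label{def: f}
Let $a_1,\dots,a_N$ be the sequence of curves
\[
\a_1,\dots,\a_{k-1},\ \underbrace{\g_1,\dots,\g_1}_{b_1-n_1},\ \dots,\ \underbrace{\g_k,\dots,\g_k}_{b_k-n_k}
\]
in $D_k$. The fibration $f\colon W_{p,q}(\bn)\to D^2$ of \cite{bo1} has fibre $D_k$ and monodromy factorization $D(a_1)\cdots D(a_N)$.
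\end{Def}

\section{Drawing the diagram}\label{sec: alg}

\subsection{The algorithm}

We first make a list $S_1,\dots,S_N$ of subsets of $\{1,\dots,k\}$. Begin with the empty list, and modify it at each blowup of an $r$-tuple as follows.
\begin{itemize}
\item For an exterior blowup, append $\{r+1\}$.
\item For an interior blowup at the $i$th term, change every set already listed by replacing each $j>i+1$ with $j+1$, and $i+1$ with the two elements $i+1,i+2$. Then append $\{1,\dots,i,i+2\}$.
\end{itemize}
After the last blowup, append $b_s-n_s$ copies of $\{1,\dots,s\}$ for $s=1,\dots,k$ in turn. Comparing with Section~\ref{sec: stab}, we see that $S_t$ indexes the holes enclosed by $a_t$.

Now start with parallel wires $w_1,\dots,w_k$ on the right and move to the left. For $t=1,\dots,N$, let the wires $w_j$ with $j\in S_t$ meet at a marked point $x_t$. This requires those wires to be adjacent at that moment, which will be a consequence of the proof.

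\begin{Rem}
In \cite[Section 4]{bo2}, an exterior blowup adds a bottom wire with a free marked point. An interior blowup adds a wire that follows the $(i+1)$st wire through its marked points and then meets the top $i$ wires. At the end, the top $s$ wires meet $b_s-n_s$ more times, where ``top'' always refers to the right end. These rules give the same sets $S_t$, and hence the same diagram.
\end{Rem}

\subsection{An example}

We take the example of \cite{bo2}, in which $\frac{56}{56-17}=[2,2,5,2,3]$ and the blowup sequence is
\[
(0)\to(1,1)\to(1,2,1)\to(2,1,3,1)\to(2,1,4,1,2).
\]
The blowups produce the sets $\{2,3\}$, $\{4,5\}$, $\{1,3\}$, $\{1,2,3,5\}$, and these are followed by $\{1,\dots,s\}$ for $s=2,3,4,5$. The diagram is shown in Figure~\ref{fig: ex}.

\begin{figure}[ht]
\begin{tikzpicture}[xscale=-1.2,yscale=-0.6]
\draw (-0.4,1)--(0,1)--(1,1)--(2,1)--(3,2)--(4,3)--(5,2)--(6,4)--(7,3)--(8,3)--(8.4,3);
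\draw (-0.4,2)--(0,2)--(1,3)--(2,3)--(3,3)--(4,2)--(5,3)--(6,3)--(7,4)--(8,2)--(8.4,2);
\draw (-0.4,3)--(0,3)--(1,2)--(2,2)--(3,1)--(4,4)--(5,4)--(6,2)--(7,5)--(8,1)--(8.4,1);
\draw (-0.4,4)--(0,4)--(1,4)--(2,5)--(3,5)--(4,5)--(5,5)--(6,5)--(7,2)--(8,4)--(8.4,4);
\draw (-0.4,5)--(0,5)--(1,5)--(2,4)--(3,4)--(4,1)--(5,1)--(6,1)--(7,1)--(8,5)--(8.4,5);
\foreach \j in {1,...,5} \node at (-0.75,\j) {$w_{\j}$};
\foreach \t/\x/\y in {1/0.5/2.5,2/1.5/4.5,3/2.5/1.5,4/3.5/2.5,5/4.5/2.5,6/5.5/3,7/6.5/3.5,8/7.5/3}
{\node[circle,fill,inner sep=1.6pt] at (\x,\y) {}; \node at (\x,5.8) {$x_{\t}$};}
\end{tikzpicture}
\caption{The diagram of $W_{56,17}((2,1,4,1,2))$.}\label{fig: ex}
\end{figure}

\section{From mirror images to unbraided wiring diagrams}

We prove Theorem~\ref{thm: crit}, check its hypothesis for the curves of Definition~\ref{def: f}, and deduce Theorem~\ref{thm: main}. The smallest interesting case already contains the main computation.

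\subsection{An example}

For $(0)\to(1,1)\to(2,1,2)$ we have $\a_1=\d_{\{2,3\}}$ and $\a_2=\D_{\{2,3\}}^{-1}(\g_2)$. By \eqref{eq: basic},
\[
D(\a_1)(\a_2)=\D_{\{2,3\}}(\g_2)=\ov\a_2,
\]
which is condition \eqref{eq: star} for $t=2$. The corresponding diagram has $I_1=\{2,3\}$ and $I_2=\{1,2\}$, and indeed $V(x_2)=\D_{\{2,3\}}(\g_2)=\ov\a_2$.

\subsection{Proof of the criterion}

Convex curves can be recognized by their symmetry.

\begin{Lem}\label{lem: sym}
A curve $\d$ in $D_k$ is convex if and only if $\ov\d=\d$.
\end{Lem}

\begin{proof}
Convex curves are symmetric by \eqref{eq: basic}. Conversely, let $\ov\d=\d$. Boundary-parallel curves are convex, so we may assume that $\d$ is not boundary-parallel, and in particular that $k\ge2$. The upper half of $D_k$ is a polygon with $2k+2$ sides. Realizing it as a right-angled hyperbolic polygon and doubling, we obtain a hyperbolic metric on $D_k$ with geodesic boundary for which $c$ is an isometry. The isotopy class $\d$ contains a unique closed geodesic $\ell$, and $\ell$ is simple \cite[Section 1.2]{fm}. By uniqueness, $c(\ell)=\ell$.

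Thus $c$ preserves the disk that $\ell$ bounds in $\bfc$ and reverses its orientation. It therefore reverses the orientation of $\ell$, and so has exactly two fixed points on $\ell$. This means that $\ell$ is the union of an arc in the upper half of $D_k$, with endpoints on the real axis, and the mirror image of that arc. Since the upper half of $D_k$ is a disk, we can slide the endpoints to half-integers and isotope the arc to a semicircle. Hence $\d$ is convex.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: crit}]
Consider a diagram with $V(x_j)=\ov a_j$ for $1\le j\le t-1$. By \eqref{eq: basic} we have $a_j=\ov P_{j-1}(\d_{I_j})$ and $\ov P_j=\ov P_{j-1}\D_{I_j}^{-1}$, so
\[
P_{j-1}\ov P_{j-1}^{\,-1}\,D(a_j)=P_{j-1}\,\D_{I_j}^2\,\ov P_{j-1}^{\,-1}=P_j\ov P_j^{\,-1}.
\]
Writing $P=P_{t-1}$, we obtain
\begin{equation}\label{eq: PP}
D(a_1)\cdots D(a_{t-1})=P\,\ov P^{\,-1}.
\end{equation}
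By Definition~\ref{def: cycle}, a marked point $x_t$ with $V(x_t)=\ov a_t$ can be added on the left if and only if the curve $\d=P^{-1}(\ov a_t)$ is convex. By Lemma~\ref{lem: sym}, this holds if and only if $P(\ov\d)=P(\d)$. But $P(\d)=\ov a_t$, while $\ov\d=\ov P^{\,-1}(a_t)$ and \eqref{eq: PP} give
\[
P(\ov\d)=D(a_1)\cdots D(a_{t-1})(a_t).
\]
So $x_t$ can be added exactly when the $t$th equation of \eqref{eq: star} holds. Induction on $t$, starting from $k$ parallel wires, proves the first assertion.

For the second, start with $D(a_1)\cdots D(a_N)$ and bring the last factor to the front by Hurwitz moves. The other factors are unchanged, and $a_N$ is replaced by $D(a_1)\cdots D(a_{N-1})(a_N)=\ov a_N$. Repeating this with the remaining factors $D(a_1)\cdots D(a_{N-1})$, and so on, we arrive at $D(\ov a_N)\cdots D(\ov a_1)$, which is the factorization of the diagram.
\end{proof}

\subsection{The criterion for lens spaces}

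Note that the curves $\e_j$ and $\g_s$ can all be made pairwise disjoint, so the twists along them commute.

\begin{Prop}\label{prop: lantern}
Let $\a_1,\dots,\a_{r-1}\subset D_r$ be the curves assigned to a blowup sequence in Section~\ref{sec: stab}. Then they satisfy \eqref{eq: star}, and there are integers $e_1,\dots,e_r$ such that
\begin{equation}\label{eq: multi}
D(\a_1)\cdots D(\a_{r-1})=\prod_{j=2}^{r}D(\e_j)\,\prod_{s=1}^{r}D(\g_s)^{e_s}.
\end{equation}
\end{Prop}

\begin{proof}
We use induction on $r$, the case $r=1$ being trivial. Assume the statement for $r$, perform one more blowup, and let $\phi=D(\a_1)\cdots D(\a_{r-1})$, now regarded as a diffeomorphism of $D_{r+1}$. The embedding of $D_r$ commutes with $c$, so the equations \eqref{eq: star} for $t\le r-1$ remain true. We must show that $\phi(\a_r)=\ov\a_r$ and that $\phi D(\a_r)$ has the form \eqref{eq: multi}.

For an exterior blowup both claims are immediate, because $\a_r=\ov\a_r=\e_{r+1}$ is disjoint from $D_r$, and the curves $\e_j,\g_s$ of $D_r$ keep their indices.

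For an interior blowup at the $i$th term, the embedding takes $\e_{i+1}$ to $\b$. It raises the index of $\e_j$ by one for $j\ge i+2$, raises the index of $\g_s$ by one for $s\ge i+1$, and keeps the other indices. Since $i+1\ge2$, formula \eqref{eq: multi} becomes
\[
\phi=\psi\,D(\b),\qquad
\psi=\prod_{\substack{2\le j\le r+1\\ j\ne i+1,\,i+2}}D(\e_j)\prod_{\substack{1\le s\le r+1\\ s\ne i+1}}D(\g_s)^{e'_s},
\]
for some integers $e'_s$. The curves $\b$, $\g_{i+1}$, $\a_r$ and $\ov\a_r$ lie in the four-holed sphere $\Sigma$ bounded by $\g_i$, $\e_{i+1}$, $\e_{i+2}$ and $\g_{i+2}$, and $\psi$ is supported outside $\Sigma$. By \eqref{eq: basic} and \eqref{eq: alpha},
\[
\phi(\a_r)=\psi\,\D_{\{i+1,i+2\}}^{2}\D_{\{i+1,i+2\}}^{-1}(\g_{i+1})
=\psi\,\D_{\{i+1,i+2\}}(\g_{i+1})=\psi(\ov\a_r)=\ov\a_r .
\]
The lantern relation \cite[Section 5.1]{fm} in $\Sigma$ reads\footnote{To check the order of the factors on the left, collapse the three inner boundary components of $\Sigma$ to points. In terms of the counterclockwise generators $\sigma_1,\sigma_2$ of the braid group, the left side becomes $\sigma_2^2\cdot\sigma_2^{-1}\sigma_1^2\sigma_2\cdot\sigma_1^2=(\sigma_2\sigma_1^2)^2$, which is the full twist.}
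\[
D(\b)\,D(\a_r)\,D(\g_{i+1})=D(\e_{i+1})\,D(\e_{i+2})\,D(\g_i)\,D(\g_{i+2}).
\]
Therefore
\[
\phi\,D(\a_r)=\psi\,D(\e_{i+1})\,D(\e_{i+2})\,D(\g_i)\,D(\g_{i+2})\,D(\g_{i+1})^{-1},
\]
which has the form \eqref{eq: multi}.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
Let $a_1,\dots,a_N$ be as in Definition~\ref{def: f}. For $t\le k-1$, condition \eqref{eq: star} holds by Proposition~\ref{prop: lantern}. For $t\ge k$ we have $a_t=\g_s$ for some $s$. By \eqref{eq: multi}, the map $D(a_1)\cdots D(a_{t-1})$ is then a product of powers of twists along $\e$-curves and $\g$-curves, so it fixes $\g_s=\ov\g_s$. Thus \eqref{eq: star} holds for every $t$.

Theorem~\ref{thm: crit} now gives an unbraided wiring diagram with $V(x_t)=\ov a_t$ for all $t$. Its factorization is $D(\ov a_N)\cdots D(\ov a_1)$, and this is Hurwitz equivalent to that of $f$. So the diagram satisfies (a) and (b).

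Finally, $\ov a_t$ encloses the same holes as $a_t$, namely those indexed by $S_t$. By \eqref{eq: inc}, the wires through $x_t$ are exactly the $w_j$ with $j\in S_t$. Hence these wires are adjacent when $x_t$ is reached, and the algorithm of Section~\ref{sec: alg} draws precisely this diagram.
\end{proof}

\end{document}
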